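# Condensation and the Stability Threshold in the Participation-Ratio Entropy of Pancake Vortices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous treatment of the participation-ratio entropy $s(P)$, which Hu and MacDonald introduced for the lowest-Landau-level Ginzburg-Landau model of a two-dimensional superconductor. Its thermodynamic limit exists, is continuously differentiable, and can be recovered from the free energy even across a first-order transition. For $P\le 1/2$ it is exactly constant, because a single peak in the superfluid density can lower $P$ at subextensive cost. This disproves both the proposed $-P\ln P$ law and the conjecture that $s(P)$ is smooth. The stability condition $s''<0$ is replaced by $s''\le 2|s'|/[P(1+2P|s'|)]$. This bound is saturated on an interval if and only if the interval is one of phase coexistence.

---

Near the upper critical field, thermal fluctuations in a superconducting film are described by the lowest-Landau-level Ginzburg-Landau (LLL-GL) model [1,2]. Its ground-state energy has recently been identified with that of the triangular vortex lattice [3,4], using a Fourier bound from Ref. [5]. The melting of this lattice is less well understood. Early simulations found a weak first-order transition [6], but the evidence was reported to disappear in larger systems [7]. Hu and MacDonald [8] expressed the thermodynamics through one function, the entropy $s(P)$ of order parameters with participation ratio $P$. They argued that $s\approx\ln(P_\triangle-P)$ near the triangular-lattice value $P_\triangle$ and that $s\approx-P\ln P$ at small $P$. They also derived a formal series about $P=1/2$, conjectured that $s$ is smooth throughout, and attributed melting to an interval where $s''>0$. To our knowledge, even the existence of $s(P)$ in the thermodynamic limit has not been established. In this Letter we prove that it exists, find it exactly for $P\le1/2$, bound it elsewhere, and derive the signature which a first-order transition must leave in it.

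We choose units in which there is one flux quantum per unit area. The LLL projector $\Pi$ has the kernel

$$K(z,w)=\exp\!\big(-\tfrac{\pi}{2}|z-w|^2+i\pi\,{\rm Im}\,z\bar w\big). \tag{1}$$

It commutes with the magnetic translations $\psi(z)\to e^{i\pi{\rm Im}\,z\bar a}\psi(z-a)$. The sample is a rectangular torus $\Lambda$ of integer area $N=L_xL_y$. The order parameter lies in the $N$-dimensional space $\mathcal H_\Lambda$ of LLL functions invariant under magnetic translation by $L_x$ and $iL_y$. All limits are taken as $L=\min(L_x,L_y)\to\infty$, with no restriction on the aspect ratio. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Lambda)$, and $\langle\cdot\rangle$ for a spatial average. Positive constants $C$ and $c$ do not depend on $\Lambda$.

Since $\int|K|\,d^2w=2$, the norm of $\Pi$ on any $L^p$ is at most 2. The torus kernel $K_\Lambda$ is the sum of Eq. (1) over periods, with phases. It follows that $K_\Lambda$ is bounded and that, uniformly in $z$,

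$$k(z)\equiv K_\Lambda(z,z)\to1,\qquad \int_\Lambda|K_\Lambda(z,w)|^4d^2w\to\tfrac12 . \tag{2}$$

Taking the trace gives $\langle k\rangle=1$.

In units of $k_BT$ the GL free energy is

$$F[\psi]=N\big(gM+\tfrac14U\big),\qquad M=\langle|\psi|^2\rangle,\quad U=\langle|\psi|^4\rangle . \tag{3}$$

Here $g\propto(T-T_{c2})/(TH)^{1/2}$ is the parameter of Ref. [8], and $M=|g|\Delta_0$ in the notation used there. The Abrikosov ratio is $\beta[\psi]=U/M^2\ge1$, and $P[\psi]=1/\beta[\psi]$. Let $\beta_*=\liminf\min_\psi\beta[\psi]$ and $P_*=1/\beta_*$. The square vortex lattice shows that $\beta_*<2$. According to Refs. [3–5], $P_*=P_\triangle=0.862370\cdots$, but no argument below depends on this value.

The shell $M=1$ has volume $e^{Ns_0+o(N)}$, where $s_0=1+\ln\pi$. We give the delta function in the definition of Ref. [8] a width $\epsilon_\Lambda\to0$ with $\ln\epsilon_\Lambda=o(N)$, and set

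$$s_\Lambda(P)=s_0+\frac1N\ln\frac{{\rm Prob}\{|P[\psi]-P|\le\epsilon_\Lambda\}}{2\epsilon_\Lambda}. \tag{4}$$

Here Prob is the uniform measure on the shell. We also define

$$\phi_\Lambda(g)=-\frac1N\ln\int d\psi\,e^{-F[\psi]},\qquad h_g(P)=\min_{m>0}\Big(gm+\frac{m^2}{4P}-\ln m\Big). \tag{5}$$

The minimum is at $m_g(P)=2/(g+\sqrt{g^2+2/P})$, which increases with $P$.

Our results are as follows.

(i) The limits $s(P)=\lim s_\Lambda(P)$, for $0<P<P_*$, and $\phi(g)=\lim\phi_\Lambda(g)$ exist. They do not depend on the shape of the torus or on $\epsilon_\Lambda$, and each determines the other:

$$\phi(g)=\min_P\,[h_g(P)-s(P)],\qquad s(P)=\inf_g\,[h_g(P)-\phi(g)]. \tag{6}$$

(ii) The entropy is singular at $P=1/2$, where $s''$ jumps from $0$ to $-8$:

$$s(P)=\begin{cases}s_0,&0<P\le\frac12,\\[2pt] s_0-4(P-\frac12)^2+O\big((P-\frac12)^3\big),&P\downarrow\frac12 .\end{cases} \tag{7}$$

(iii) For $1/2\le P<P_*$,

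$$\ln\Big(1-\sqrt{\frac{2-1/P}{2-1/P_*}}\Big)\le s(P)-s_0\le-\frac{\big(\sqrt{9-4/P}-1\big)^2}{16}. \tag{8}$$

Near $P_*$ we have $\ln(P_*-P)-C\le s(P)\le c\ln(P_*-P)+C$.

(iv) The derivative $s'$ is continuous on $(0,P_*)$. On $(1/2,P_*)$ it is negative and locally Lipschitz, and almost everywhere

$$s''(P)\le\frac{2|s'(P)|}{P\,\big(1+2P|s'(P)|\big)} . \tag{9}$$

A first-order transition, meaning a kink in $\phi(g)$, occurs if and only if equality holds on an interval.

We begin the derivation with a variational form of the entropy. For a probability density $\nu$ on $\mathcal H_\Lambda$, with expectation $E$, let $\mathcal S(\nu)=-N^{-1}\int\nu\ln\nu$ and

$$S_\Lambda(m,u)=\sup\{\mathcal S(\nu):EM=m,\ EU\le u\}. \tag{10}$$

The constraints are linear and $\mathcal S$ is concave, so $S_\Lambda$ is jointly concave. Rescaling $\psi$ gives

$$S_\Lambda(m,u)=\ln m+\sigma_\Lambda(u/m^2). \tag{11}$$

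The function $\sigma_\Lambda(b)$ is concave and nondecreasing, and it equals $-\infty$ for $b<\min\beta$.

Let $\gamma=\pi^{-N}e^{-\|\psi\|^2}$, and let $D(\nu)=N^{-1}\int\nu\ln(\nu/\gamma)\ge0$. Then $\mathcal S=\ln\pi+EM-D$. Hence $\sigma_\Lambda\le s_0$, and every $\nu$ supplies a lower bound:

$$\sigma_\Lambda(b)\ge\mathcal S(\nu)-\ln EM\ge s_0-D(\nu)\qquad\text{for } b\ge EU/(EM)^2. \tag{12}$$

Let $V_\Lambda(b)={\rm Prob}\{\beta[\psi]\le b\}$. Conditioning $\gamma$ on the cone $\beta\le b$ gives a density with $EM=1$, $EM^2=1+1/N$ and $D=-N^{-1}\ln V_\Lambda(b)$. Therefore

$$s_0+N^{-1}\ln V_\Lambda(b)\le\sigma_\Lambda(b+b/N). \tag{13}$$

For the reverse inequality we use the block method of statistical mechanics [9]. An LLL function cannot be cut into blocks, so we cut the noise which generates it instead. The tool is Föllmer's representation of relative entropy [10], whose use for quartic field theories was developed in Ref. [11]. Let $B_t$ be a Brownian motion in $\mathcal H_\Lambda$, normalized so that $\xi\equiv B_1$ has density $\gamma$, and let $v_t$ be an adapted drift. The representation states that the law $\nu$ of

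$$\psi=\xi+y,\qquad y=\int_0^1v_t\,dt,\qquad\text{obeys}\qquad ND(\nu)\le E\int_0^1\|v_t\|^2dt . \tag{14}$$

It also states that every $\nu$ with finite $D$ has such a representation, on a suitable probability space, with equality.

Fix $\Lambda$ and a density $\nu$ with $EM=1$, $EU\le b$ and $D<\infty$, and represent $\nu$ with equality. Since $y=\psi-\xi$, we have $E\langle|y|^4\rangle\le C$. Here and in the gluing argument $C$ may depend on $b$. By adding independent noise orthogonal to $\mathcal H_\Lambda$, extend $B_t$ to a cylindrical Brownian motion $W_t$ on $L^2(\Lambda)$. Then $W_1$ is spatial white noise and $\psi=\Pi(W_1+y)$.

Now take a much larger torus $\Lambda'$, with shorter side $L'$ and area $N'$. Pack it with disjoint squares $Q_j$ of side $L$, leaving a remainder $Q_0$ of area at most $2N'L/L'$. To each square assign an independent copy $(W^j,v^j,y^j,\psi^j)$ of the fields on $\Lambda$. Each copy is extended to the plane and magnetically translated by an independent vector uniform in $\Lambda$. The moments of $|v^j|$, $|y^j|$ and $|\psi^j|$ at any point then equal the spatially averaged moments.

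Set $(W',v',y')=(W^j,v^j,y^j)$ on $Q_j$. On $Q_0$ use fresh noise and zero drift. Extend these fields with the boundary conditions of $\Lambda'$, and define

$$\psi'=\Pi(W_1'+y')\in\mathcal H_{\Lambda'} . \tag{15}$$

Each $Q_j$ fits inside $\Lambda$, so $W'$ is a cylindrical Brownian motion on $L^2(\Lambda')$. Equation (14), with $\|\Pi v'\|\le\|v'\|$, then shows that the law $\nu'$ of $\psi'$ has $D(\nu')\le D(\nu)$.

To compare $\psi'$ with $\psi^j$, take $z\in Q_j$ at distance $r$ from the boundary. The difference $\psi'(z)-\psi^j(z)$ is an integral of $K(z,w)$ over $w\notin Q_j$ only, where $\int|K|\,d^2w\le2e^{-\pi r^2/2}$. By Minkowski's inequality, the two drift terms have fourth moments at most $Ce^{-2\pi r^2}$. The two noise terms are Gaussian. Folding their integrals onto one period cell bounds their variances by

$$\sup_w\sum_{{\rm periods}\ \lambda}|K(z,w+\lambda)|\int_{w\notin Q_j}|K(z,w)|\,d^2w\le Ce^{-\pi r^2/2}.$$

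The same estimates give $E|\psi'(z)|^4\le C$ on $Q_0$. If $\chi$ equals $\psi^j$ on $Q_j$ and vanishes on $Q_0$, it follows that

$$E\langle|\psi'-\chi|^4\rangle\le C\,(1/L+L/L'). \tag{16}$$

Let $L'\to\infty$. By the law of large numbers, $M[\chi]\to1$ and $U[\chi]\to EU\le b$ in probability. By Markov's inequality, $\langle|\psi'-\chi|^4\rangle\le L^{-1/2}$ with probability at least $1-CL^{-1/2}-o(1)$. Thus for any $b'>b$ and $L$ large enough, the event $\beta[\psi']\le b'$ has probability $p\ge1-CL^{-1/2}-o(1)$.

Relative entropy decreases when one records only whether an event occurs, so $N'D(\nu')\ge-\ln2-p\ln V_{\Lambda'}(b')$. We optimize over $\nu$ and then let $L\to\infty$. Together with Eq. (13) this gives, for $b<b'<b''$,

$$\limsup\sigma_\Lambda(b)\le s_0+\liminf N^{-1}\ln V_\Lambda(b')\le\liminf\sigma_\Lambda(b''). \tag{17}$$

It remains to see that these quantities are finite. Let $\psi_0$ minimize $\beta$ with $M=1$, and consider $\psi=\sqrt{1-t}\,\psi_0+\sqrt t\,\xi$ for $0<t\le1$. Then

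$$EM=1,\qquad EU=2-(1-t)^2(2-\beta[\psi_0])+o(1),\qquad\mathcal S=s_0+\ln t. \tag{18}$$

By Eqs. (12) and (17), $\liminf\sigma_\Lambda$ is finite on $(\beta_*,\infty)$. It is concave and therefore continuous there. Equations (13) and (17) now give

$$\sigma(b)\equiv\lim\sigma_\Lambda(b)=s_0+\lim N^{-1}\ln V_\Lambda(b),\qquad b>\beta_* . \tag{19}$$

In particular $\min\beta\to\beta_*$. Equation (18) also shows that $\sigma(b)=s_0$ for $b\ge2$, and it gives the left inequality of Eq. (8) for $\sigma(1/P)$. That inequality implies the lower logarithmic bound in (iii).

We next consider small participation ratios. Choose $z_0$ with $k(z_0)\ge1$, and let $e=K_\Lambda(\cdot,z_0)/\sqrt{k(z_0)}$ be the unit coherent state at $z_0$. Hölder's inequality gives $|(e,\psi)|\le|\psi(z_0)|\le C(NU)^{1/4}$. On the unit sphere this reads $\beta[\psi]\ge cN|(e,\psi)|^4$. The fraction of that sphere with $|(e,\psi)|^2>t$ is $(1-t)^{N-1}$. Taking $t=C\sqrt{b/N}$ we find, for fixed $b$ and large $N$,

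$$1-V_\Lambda(b)\ge\exp\big(-C\sqrt{bN}\,\big). \tag{20}$$

One peak holding a fraction of order $N^{-1/2}$ of the norm thus makes $P$ as small as we wish, at no extensive cost. The estimate $-P\ln P$ misses such states because it counts only order parameters confined to a fraction $P$ of the sample. The same mechanism is known as condensation in the discrete nonlinear Schrödinger equation and related models [12], where the constraints are sums over independent sites.

We can now identify the limit of Eq. (4). The window in that equation lies in the set $\beta\le1/(P-\epsilon_\Lambda)$, so $\limsup s_\Lambda(P)\le\sigma(1/P)$.

For the lower bound, note that $|\psi(z)|^2\le k(z)\|\psi\|^2$. Hence $P[\psi]$ has Lipschitz constant at most $CN$ on the unit sphere. The spherical isoperimetric inequality [13] implies $E|f-{\rm median}f|\le CE|\nabla f|$, with $C$ independent of dimension. Apply this to the function of $P[\psi]$ which rises linearly from 0 to 1 across the window. The result is

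$${\rm Prob}\{|P[\psi]-P|\le\epsilon_\Lambda\}\ge\frac{c\,\epsilon_\Lambda}{N}\min\Big\{V_\Lambda\Big(\frac1{P+\epsilon_\Lambda}\Big),\,1-V_\Lambda\Big(\frac1{P-\epsilon_\Lambda}\Big)\Big\}. \tag{21}$$

Equations (19)–(21) prove that $s(P)=\sigma(1/P)$ for every $0<P<P_*$. This establishes the existence of $s$ and the first line of Eq. (7).

The behavior just above $P=1/2$ also follows from Eq. (14). Define

$$G_t=\Pi\big[(|B_t|^2-2tk)B_t\big].$$

This is a martingale by Itô's formula. By Wick's theorem and Eq. (2),

$$E\|G_t\|^2=2t^3\iint|K_\Lambda|^4=t^3N\,(1+o(1)).$$

Let $Y[\psi]=\langle|\psi|^4-4k|\psi|^2\rangle$, so that $EY[\xi]=-2+o(1)$. Expanding about $\xi$, and using $E(G_1,v_t)=E(G_t,v_t)$, we obtain

$$EY[\xi+y]=-2+\frac4N\,{\rm Re}\int_0^1E(G_t,v_t)\,dt+ER+o(1). \tag{22}$$

The remainder satisfies $|R|\le C\langle(1+|\xi|^2)|y|^2+|y|^4\rangle$. Because $|\psi|^4$ is convex, it also satisfies $R\ge-4\langle k|y|^2\rangle$.

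First take any $\nu$ with $EM=1$ and $EU\le b<2$, represented with equality. The left side of Eq. (22) is at most $b-4+o(1)$. The Cauchy-Schwarz inequality, with $\int_0^1t^3dt=1/4$, then gives $2-b\le(2\sqrt D+4D)(1+o(1))+o(1)$. In the limit,

$$2-b\le2\sqrt{s_0-\sigma(b)}+4\,[s_0-\sigma(b)]. \tag{23}$$

Solving this quadratic inequality gives the right side of Eq. (8).

Conversely, choose $v_t=-\lambda G_t$ with $\lambda$ small. Then $D\le\lambda^2/4+o(1)$ and $E\langle|y|^4\rangle\le C\lambda^4$. Since $E(\xi,G_t)=0$, we have $EM=1+O(\lambda^2)$. Equation (22) gives $EU=2-\lambda+O(\lambda^2)+o(1)$, so Eq. (12) yields $\sigma(2-\lambda+C\lambda^2)\ge s_0-\lambda^2/4$. Combining this with Eq. (23),

$$\sigma(2-\delta)=s_0-\delta^2/4+O(\delta^3),\qquad\delta\downarrow0 . \tag{24}$$

With $\delta=2-1/P$ this is the second line of Eq. (7), and it confirms the leading term of the series in Ref. [8]. By concavity the slopes of $\sigma$ at $2-\delta$ are $\delta/2+O(\delta^{3/2})$. Hence $s'(1/2)=0$ and the right derivative of $s'$ there is $-8$. This completes the proof of (ii).

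We now show that $\sigma$ has no corners in $(\beta_*,2)$. The idea, related to Rugh's formula for the microcanonical temperature [14], is to move a nearly optimal density in both directions along a vector field. Put

$$\rho=|\psi|^2,\qquad f(\rho)=\frac{A\rho}{A+\rho},\qquad A=\frac{16}{2-b},\qquad X=\Pi[f(\rho)\psi].$$

The real derivative of the pointwise map $\psi\to f\psi$ is symmetric, with eigenvalues $f$ and $f+2\rho f'$ in $[0,3A]$. Therefore $\psi\to\psi+tX$ is a diffeomorphism of $\mathcal H_\Lambda$ for $|t|\le1/(6A)$. The trace of the derivative of $X$ is $2N\langle k(f+\rho f')\rangle$.

Let $\nu$ come within $o(1)$ of the supremum defining $\sigma_\Lambda(b)$, and let $\nu_t$ be its image. We use $\ln(1+x)\ge x-x^2$ for $|x|\le1/2$, together with $\langle|X|^4\rangle\le(2A)^4U$. For $|t|\le t_0$ these give

$$\begin{aligned}\mathcal S(\nu_t)&\ge\mathcal S(\nu)+2tE\langle k(f+\rho f')\rangle-Ct^2,\\ E_tM&=1+2tE\langle\rho f\rangle+O(t^2),\\ E_tU/(E_tM)^2&\le b+\kappa t+Ct^2,\qquad|\kappa|\le C.\end{aligned} \tag{25}$$

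Here $t_0$ and $C$ are uniform as long as $b$ stays away from 2. Since $f+\rho f'\ge2\rho-4\rho^2/A$ and $\rho f\le\rho^2$,

$$d\equiv E\langle k(f+\rho f')-\rho f\rangle\ge2-b-4b/A-o(1)\ge\tfrac12(2-b)-o(1). \tag{26}$$

Insert Eq. (25) in Eq. (12), and pass to a sequence of tori along which $\kappa$ and $d$ converge. We find that $b+\kappa t+Ct^2\ge\beta_*$ for all $|t|\le t_0$. Wherever this inequality is strict,

$$\sigma(b+\kappa t+Ct^2)\ge\sigma(b)+2dt-Ct^2. \tag{27}$$

Equation (27) has three consequences.

First, let $\mu\ge0$ be the slope of any supporting line of $\sigma$ at $b$. Then $\mu(\kappa t+Ct^2)\ge2dt-Ct^2$ for small $t$ of either sign, which forces $\mu\kappa=2d\ge2-b$. The slope is therefore unique and positive. Being concave and differentiable, $\sigma$ is continuously differentiable.

Second, on a compact subinterval $\mu$ is bounded, so $\kappa$ is bounded away from zero. Equation (27) then gives $\sigma(b+\eta)\ge\sigma(b)+\mu\eta-C\eta^2$, uniformly for small $\eta$. Concavity gives $\sigma(b+2\eta)\le\sigma(b)+\mu\eta+\sigma'(b+\eta)\eta$. Comparing the two at $b+2\eta$ shows that $|\sigma'(b+\eta)-\sigma'(b)|\le4C|\eta|$.

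Third, for $b$ near $\beta_*$ the choice $t=-\sqrt{b-\beta_*}$ gives $\kappa\le C\sqrt{b-\beta_*}$. Hence $\sigma'\to\infty$ as $b\downarrow\beta_*$.

In terms of $P$, the function $q(P)\equiv-s'(P)$ is positive and locally Lipschitz on $(1/2,P_*)$. It vanishes at $1/2$ and diverges at $P_*$.

We are now in a position to discuss thermal equilibrium. The Gibbs variational principle and Eq. (11) give the exact relation

$$\phi_\Lambda(g)=\inf_b\,[h_g(1/b)-\sigma_\Lambda(b)].$$

The function $h_g(1/b)$ is continuous and increasing in $b$. The function $\sigma_\Lambda$ is nondecreasing, is $-\infty$ below $\min\beta\to\beta_*$, and equals $s_0$ for $b\ge3$ on large tori. Convergence of $\sigma_\Lambda$ on an arbitrarily fine finite grid therefore implies convergence of the infimum, which proves the first of Eqs. (6).

Since $h_g'=-m_g^2/4P^2<0$, the limiting values of $q$ place every minimizer in $(1/2,P_*)$. A minimizer satisfies $m_g=2P\sqrt q$. Using $g=1/m_g-m_g/2P$, this becomes

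$$g=\hat g(P)\equiv\frac1{2P\sqrt{q(P)}}-\sqrt{q(P)} . \tag{28}$$

The converse rests on joint concavity. Given any $P\in(1/2,P_*)$, set $m=2P\sqrt q$ and $u=m^2/P$. At this point the concave function $S=\ln m+\sigma(u/m^2)$ has

$$\partial_uS=\frac{P^2q}{m^2}=\frac14,\qquad\partial_mS=\frac1m-\frac{2Pq}{m}=\hat g(P). \tag{29}$$

Thus $(m,u)$ is a global maximum of $S-\hat g(P)m-u/4$, and $P$ is a global minimizer of $h_g-s$ at $g=\hat g(P)$. Every $P\in(1/2,P_*)$ is consequently an equilibrium value at exactly one temperature.

This proves the second of Eqs. (6) for $P>1/2$. For $P\le1/2$ it follows by letting $g\to+\infty$, since $\phi(g)\ge h_g(1)-s_0$ and $h_g(P)-h_g(1)\to0$. The proof of (i) is complete.

Suppose that $P_1$ and $P_2$ are minimizers at $g_1>g_2$. Adding the two minimality conditions, and using $\partial_gh_g=m_g$, gives

$$\int_{g_2}^{g_1}[m_g(P_1)-m_g(P_2)]\,dg\le0.$$

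Hence $P_1\le P_2$, and the locally Lipschitz function $\hat g$ is nonincreasing. Almost everywhere,

$$\hat g'(P)=\frac{P(1+2Pq)\,s''-2q}{4P^2q^{3/2}}\le0, \tag{30}$$

which is Eq. (9). Its right side is less than $P^{-2}$, so $s(P)+\ln P$ is strictly concave.

The one-sided derivatives of $\phi$ are the extreme values of $m_g(P)$ over the minimizers. A kink at $g_c$ therefore occurs exactly when $\hat g=g_c$ on an interval $[P_1,P_2]$ of positive length. By Eq. (30), this is the case of equality in Eq. (9), and (iv) is proved. On such an interval the entropy is explicit and strictly convex:

$$s(P)=h_{g_c}(P)-\phi(g_c),\qquad P_1\le P\le P_2 . \tag{31}$$

It remains to prove the upper logarithmic bound in (iii). Let $g$ be large and negative, with $\phi$ differentiable at $g$. Let $P$ be the equilibrium value, and let $E$ now denote the Gibbs average. The functions $\phi_\Lambda$ are concave, so $EM\to\phi'(g)=m\equiv m_g(P)$, where $2P|g|\le m\le C|g|$. Rescaling the integration variable gives $gEM+EU/2=1$, so $EU\to m^2/P$. Therefore

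$$EF/N\to gm+\frac{m^2}{4P}=-Pg^2+O(g^{-2}). \tag{32}$$

Let $J=g\psi+\frac12\Pi(|\psi|^2\psi)$. For $e\in\mathcal H_\Lambda$,

$$\partial_eF=2\,{\rm Re}(e,J),\qquad\partial_e^2F=2g\|e\|^2+\int_\Lambda\big[|\psi|^2|e|^2+2({\rm Re}\,\bar\psi e)^2\big].$$

Integration by parts gives $E(\partial_eF)^2=E\,\partial_e^2F$ and $E(\partial_eF)^4=3E[(\partial_eF)^2\partial_e^2F]$. The second identity implies $E(\partial_eF)^4\le9E(\partial_e^2F)^2$. We sum the first identity over a real orthonormal basis. We apply the inequality to $e=K_\Lambda(\cdot,z)$ and $e=iK_\Lambda(\cdot,z)$ and average over $z$. This gives

$$E\langle|J|^2\rangle\to g+m\ge(2P-1)|g|\ge c|g|,\qquad E\langle|J|^4\rangle\le C(g^2+EU)\le Cg^2 . \tag{33}$$

For $g<0$ we also have

$$F[\psi-tJ]\le F[\psi]-2t\|J\|^2+C\int_\Lambda(t^2|\psi|^2|J|^2+t^4|J|^4).$$

With $t=\eta/|g|$ and $\eta$ a small constant, Eq. (33) shows that this step lowers $EF$ by at least $cN$. But $F$ is never less than $-Ng^2/\min\beta$. Comparison with Eq. (32) gives $(P_*-P)g^2\ge c$.

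This inequality extends to the minimizers at a kink: approach the kink from smaller $g$ and use the monotonicity of $\hat g$. Since $q\ge g^2$ by Eq. (28), we conclude that $s'(P)\le-c/(P_*-P)$ near $P_*$. Integration completes the proof of (iii).

These results change the way $s(P)$ should be used. Below $P=1/2$ the entropy is not the continuation of the high-temperature series, and any variation seen there in a simulation is a finite-size effect. Above $P=1/2$, the threshold of stability lies at a positive value of $s''$, because the mean superfluid density relaxes when $P$ changes. By Eq. (30), $s''$ is positive whenever $|dP/dg|>2P^2|s'|^{1/2}$, so a sufficiently steep continuous crossover would also produce a convex interval. A first-order transition requires the specific curvature in Eq. (9). At the values $g_c=-6.6$ and $P\approx0.835$ of Ref. [8], Eqs. (28) and (9) give $|s'|\approx45$ and $s''\approx1.4$.

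We have not determined whether such an interval exists, nor have we shown that the coefficient of the upper logarithmic bound can be taken to be 1. The dispute between Refs. [6] and [7] is, however, now equivalent to a precise question about the entropy: whether $s(P)$ coincides with $h_g(P)$, up to a constant, on some interval and for some $g$.

---

[1] G. J. Ruggeri and D. J. Thouless, J. Phys. F **6**, 2063 (1976).

[2] B. Rosenstein and D. Li, Rev. Mod. Phys. **82**, 109 (2010).

[3] G. Di Fratta and V. V. Slastikov, arXiv:2611.17543.

[4] Q. Cheng, arXiv:2612.12459. Given the Gaussian Fourier bound of Ref. [5], this paper shows that $\beta[\psi]\ge1.1595952\cdots$ on every torus of integer flux, and that the bound is attained in the limit of large square cells.

[5] OpenAI, *An atomic certificate for triangular-lattice universal optimality*, preprint (2026).

[6] Z. Tešanović and L. Xing, Phys. Rev. Lett. **67**, 2729 (1991); Y. Kato and N. Nagaosa, Phys. Rev. B **47**, 2932 (1993); J. Hu and A. H. MacDonald, Phys. Rev. Lett. **71**, 432 (1993).

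[7] N. R. Walet and M. A. Moore, arXiv:1306.1244.

[8] J. Hu and A. H. MacDonald, *Participation-Ratio Entropy and Critical Fluctuations in the Thermodynamics of Pancake Vortices*, arXiv:cond-mat/9410086.

[9] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, New York, 1969). For the thermodynamic limit of the LLL ground-state energy see A. Aftalion and S. Serfaty, Selecta Math. **13**, 183 (2007).

[10] The representation is due to H. Föllmer. We use it as presented in Sec. 2 of J. Lehec, Ann. Inst. H. Poincaré Probab. Stat. **49**, 885 (2013), arXiv:1006.3028. The usual factor $1/2$ is absent from Eq. (14) because each real component of $B_1$ has variance $1/2$.

[11] N. Barashkov and M. Gubinelli, arXiv:1805.10814 and arXiv:2112.05562.

[12] K. Ø. Rasmussen, T. Cretegny, P. G. Kevrekidis, and N. Grønbech-Jensen, Phys. Rev. Lett. **84**, 3740 (2000); S. Chatterjee, arXiv:1011.4043; J. Szavits-Nossan, M. R. Evans, and S. N. Majumdar, arXiv:1406.3573; G. Gradenigo, S. Iubini, R. Livi, and S. N. Majumdar, arXiv:1910.07461.

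[13] M. Ledoux, *The Concentration of Measure Phenomenon* (American Mathematical Society, Providence, 2001).

[14] H. H. Rugh, Phys. Rev. Lett. **78**, 772 (1997).
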